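\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\M}{{\cal M}}
\begin{document}
\rightline{Claude. Autonomous unpublished manuscript}

\begin{center}
{\Large \bf Calculation of a dimension-two term in\\[.4cm]
tau-lepton decay and its impact on $\alpha_{s}(M_{\tau})$}
\end{center}

\vspace{1cm}

\begin{abstract}
\noindent
The spectral function of inclusive hadronic tau decay is shown to contain a
non-perturbative term of dimension $d=2$ which survives in the chiral limit.
It follows from the standard Operator Product Expansion once the electric
charge of the tau is taken into account, and is due to the quark density that
this charge induces in the QCD vacuum. Its coefficient is
$C_2=-\frac{10}{3}(\alpha\M/M_\tau)[1-\alpha_s/5\pi+\dots]$, where
$\M\sim\Lambda_{QCD}^3$ is a half-integer moment of the vector spectral
function. The radiative corrections are fixed to all orders in $\alpha_s$ by
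the sum rules of neutrino scattering. The leading power correction to the
hadronic width is therefore of order $1/M_\tau^3$. The ALEPH data give the
estimate $C_2=-(0.8\pm0.4)\times10^{-3}$ GeV$^2$, which raises
$\alpha_s(M_\tau)$ by $(4\pm2)\times10^{-4}$.
\end{abstract}

\newpage
The determination of $\alpha_s$ from the hadronic width of the tau-lepton
\cite{BNP} relies on the Operator Product Expansion (OPE), in which the only
terms of dimension $d=2$ are taken to be those due to quark masses. Whether
there might be others has been debated for three decades \cite{ANR,CNZ}.
Dominguez \cite{DOM}, following an $e^+e^-$ analysis by Narison \cite{NAR},
fitted such a term to the ARGUS data with a Finite Energy Sum Rule (FESR).
He obtained $C_2=-(0.028\pm0.012)$ GeV$^2$ for $\Lambda_{QCD}=100$ MeV and
$C_2=-(0.200\pm0.006)$ GeV$^2$ for $\Lambda_{QCD}=300$ MeV. He concluded that
the error on $\alpha_s(M_\tau)$ could double, and called for a theoretical
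understanding of the term. Later fits to the ALEPH data are consistent with
zero and depend on the input value of $\alpha_s$ \cite{DS}. All of this work
identifies the measured spectral function with that of a vacuum correlator,
which is exact only if the tau is treated as electrically neutral. The QED
corrections to the width are known for partons at order $\alpha$ \cite{BL} and,
very recently, at order $\alpha\alpha_s$ \cite{CCC}. Braaten and Li \cite{BL}
argued that their non-perturbative part is power suppressed, and lattice
methods for it are under development \cite{LAT}. To my knowledge the leading
power has not been calculated.\\

In this note I calculate it, and find that it enters the FESR precisely as a
$d=2$ term. Its coefficient is given by Eq.~(\ref{C2}) below with no adjustable
parameter. The general result, valid for any weight and to all orders in
$\alpha_s$, is Eq.~(\ref{main}). The mechanism is the Pauli interference
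familiar from heavy-quark lifetimes \cite{PI}, with the polarized vacuum in
place of a spectator quark. The closest earlier work is that of Pak and
Czarnecki \cite{PC}, who traced the perturbative term cubic in the daughter
mass, in muon and $b\to c$ decays, to a four-fermion operator. What is new here
is the non-perturbative matrix element for confined light quarks, the
all-order coefficient functions, and their consequences for the tau sum rules.
I work to first order in $\alpha$, with three massless flavours, and assume the
validity of the OPE at complex energies, as every FESR does.\\

Let $p=M_\tau v$ and $p'$ be the momenta of the tau and of its neutrino, and
define
\begin{equation}
q=p-p',\qquad s=q^2,\qquad x=\frac{s}{M_\tau^2},\qquad
E=v\cdot p'=\frac{M_\tau}{2}(1-x).
\end{equation}
Thus $s$ is the squared mass of the hadrons together with any photons. The
non-strange spectral function $\rho_\tau$ is defined by
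\begin{equation}
\frac{dR_\tau}{dx}=N\,w_\tau(x)\,\rho_\tau(s),\qquad
w_\tau=2(1-x)^2(1+2x),\qquad N=3|V_{ud}|^2S_{EW}.
\end{equation}
For $\alpha=0$ one has $\rho_\tau=(\rho_V+\rho_A)/2$, where
$\rho_{V,A}=8\pi\,{\rm Im}\,\Pi_{V,A}$ equal unity in the parton model, and
$\Pi_V$ is the correlator of $(\bar u\gamma_\mu u-\bar d\gamma_\mu d)/2$.
Only the sum of the two channels is considered, as photons do not conserve
$G$-parity. The $d=2$ term is normalized as in \cite{DOM},
\begin{equation}\label{FESR}
\frac{1}{s_0}\int_0^{s_0}\rho_\tau(s)\,ds=F_2(s_0)+\frac{C_2}{s_0}+\dots\,,
\end{equation}
where $F_2$ is the partonic result, including its QED corrections, and
$s_0$ is of order $M_\tau^2$.

In the presence of photons the object to be expanded is the spin-averaged
forward amplitude of the tau, with two weak vertices and the neutrino momentum
held fixed. Let $G(s)$ be this amplitude divided by $E$, normalized so that
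${\rm Im}\,G/\pi=(1+2x)\rho_\tau$. It describes forward scattering of a
massless particle, and has a cut along $s\ge0$. The crossed channel contains
two tau-leptons, so its cut lies at $s\le-2M_\tau^2$. Cauchy's theorem then
gives
\begin{equation}\label{cauchy}
\int_0^{s_0}w(s)\,\rho_\tau(s)\,ds=-\frac{1}{2\pi i}\oint ds\,
\frac{w(s)\,G(s)}{1+2x}\,.
\end{equation}
The contour runs counterclockwise from $s_0+i0$ to $s_0-i0$, with $|s|$ of
order $M_\tau^2$. It passes to the right of $x=-1/2$ unless $w$ vanishes
there.\\

On this contour $G$ can be expanded as in inclusive heavy-quark decay
\cite{HQE}. The operators are $\bar h\Gamma h\,O$, where $h$ is the static tau
field and $O$ is built from covariant derivatives and light fields. The case
$O=1$ gives the partonic result. If $O$ contains only photon fields and
derivatives, its matrix element depends on hadronic physics only through vacuum
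polarization of the photon, hence at order $\alpha^2$. This disposes of all
operators with $\dim O=1$ or $2$, because the tau is colourless and the coloured
fields in $O$ must form a gauge invariant operator by themselves. The first such
operators are the quark bilinears, of dimension three. Scalar, pseudoscalar
and tensor bilinears are absent, since the weak vertices, the gluons and the
photon all conserve the number of right-handed quarks of each flavour. This
leaves the flavour-diagonal vector and axial currents.

These currents have no vacuum expectation value. Their matrix elements in the
tau therefore start with one-photon exchange, and their coefficients are needed
only at $\alpha=0$. The axial current does not mix with the electromagnetic
current, by charge conjugation. At leading power the only quantities that
enter are thus the quark number densities at the position of the tau,
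\begin{equation}
\langle\bar q\gamma^\mu q\rangle_\tau=n_q\,v^\mu,\qquad n_\pm=n_u\pm n_d\,.
\end{equation}
All remaining contributions are of order $\Lambda_{QCD}^4$ or higher.\\

To find the coefficients, let $L^\mu=\bar d\gamma^\mu P_Lu$, with
$P_L=(1-\gamma_5)/2$, and
\begin{equation}
T^{\mu\nu}=i\int d^4y\,e^{iqy}\,\langle T\,L^{\mu\dagger}(y)L^\nu(0)\rangle,
\qquad G=\frac{4\pi^2}{M_\tau^3E}\,\ell_{\mu\nu}T^{\mu\nu}.
\end{equation}
The lepton tensor is $\ell_{\mu\nu}=2(S+A)_{\mu\nu}(p,p')$, where the symmetric
and antisymmetric tensors $S$ and $A$ are defined by
\begin{equation}
{\rm tr}[\slashed b\gamma^\mu\slashed c\gamma^\nu P_L]=2(S+A)^{\mu\nu}(b,c),
\qquad S^{\mu\nu}(b,c)=b^\mu c^\nu+b^\nu c^\mu-g^{\mu\nu}\,b\cdot c\,.
\end{equation}
They satisfy
\begin{equation}
\left.\begin{array}{c}S(p,p')\cdot S(b,c)\\ A(p,p')\cdot A(b,c)\end{array}\right\}
=2\,[(p\cdot b)(p'\cdot c)\pm(p\cdot c)(p'\cdot b)]\,.
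\end{equation}
With $p'\cdot q=M_\tau E$ and $v\cdot q=M_\tau(1+x)/2$ one finds
\begin{gather}
\ell\cdot S(v,q)=2M_\tau^2E\,(3+x),\qquad
\ell\cdot A(v,q)=2M_\tau^2E\,(1-x),\nonumber\\
\ell_{\mu\nu}(q^\mu q^\nu-s\,g^{\mu\nu})=2M_\tau^3E\,(1+2x).\label{contr}
\end{gather}
The last relation gives $G=4\pi^2(1+2x)(\Pi_V+\Pi_A)$ in the vacuum, which
confirms the normalization. Contracting one quark line in $T^{\mu\nu}$ gives
the dimension-three term at tree level,
\begin{align}
\delta T^{\mu\nu}&=-\frac1s\,\langle\bar u\gamma^\mu\slashed q\gamma^\nu P_Lu
-\bar d\gamma^\nu\slashed q\gamma^\mu P_Ld\rangle_\tau\nonumber\\
&=-\frac{1}{2s}\,[\,n_-S^{\mu\nu}(v,q)+n_+A^{\mu\nu}(v,q)\,]\,.\label{tree}
\end{align}

Gluon corrections leave very little freedom. The tensor is linear in $v$ and
odd in $q$. Crossing ($q\to-q$, $\mu\leftrightarrow\nu$) interchanges $u$ and
$d$, so the symmetric part multiplies $n_-$ and the antisymmetric part
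multiplies $n_+$. A term in the singlet density $n_u+n_d+n_s$ is also allowed,
but this density vanishes, as shown below. Current algebra imposes the exact
Ward identities $q_\mu\delta T^{\mu\nu}=-n_-v^\nu/2$ and
$q_\nu\delta T^{\mu\nu}=-n_-v^\mu/2$, which underlie the Adler sum rule.
Eq.~(\ref{tree}) already satisfies them, so any correction must be transverse.
Only two transverse structures exist, and hence to all orders
\begin{equation}\label{allT}
\delta T^{\mu\nu}=-\frac{1}{2s}\left\{n_-\left[S^{\mu\nu}+(K_1-1)\,v\cdot q
\left(\frac{q^\mu q^\nu}{s}-g^{\mu\nu}\right)\right]+n_+K_3\,A^{\mu\nu}\right\}.
\end{equation}
Wilson coefficients do not depend on the state. For a nucleon, the terms in
$g^{\mu\nu}$ and $A^{\mu\nu}$ give the first moments of the neutrino structure
functions $F_1$ and $F_3$. Therefore $K_1$ is the coefficient function of the
unpolarized Bjorken sum rule \cite{BJ}, and $K_3$ is the non-singlet one of the
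Gross--Llewellyn Smith sum rule \cite{GLS}. For three flavours, with
$\bar a=\alpha_s(-s)/\pi$,
\begin{equation}\label{K}
K_1=1-\frac23\,\bar a-\frac{53}{18}\,\bar a^2+\dots,\qquad
K_3=1-\bar a-\frac{43}{12}\,\bar a^2+\dots
\end{equation}

The densities follow from linear response, which is exact in the strong
interaction. A static charge $-e$ produces the potential $-e/{\bf k}^2$. This
induces $n_q({\bf k})=e^2\,\Pi_q(-{\bf k}^2)$, where $\Pi_q$ is the correlator
of $\bar q\gamma_\mu q$ with the electromagnetic current. The latter is a pure
flavour octet, so $\Pi_q=2Q_q\Pi_V$, with $Q_q$ the quark charge. In particular
the singlet density vanishes. Inserting the dispersion relation for $\Pi_V$ and
Fourier transforming gives, at a distance $r>0$ from the tau,
\begin{equation}\label{ueh}
n_q(r)=\frac{\alpha Q_q}{4\pi^2r}\int_0^\infty ds\,\rho_V(s)\,e^{-\sqrt s\,r},
\end{equation}
the hadronic analogue of the Uehling charge density \cite{UEH}. Now write
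$\rho_V=\rho^{PT}+\Delta\rho$. At each order of perturbation theory $\rho^{PT}$
gives $r^{-3}$ times logarithms. This is the mixing with $O=1$, which is
already contained in the partonic result. In the remainder the term
$r^{-1}\int\Delta\rho\,ds$ vanishes, because the OPE of $\Pi_V$ itself has no
$d=2$ term. The limit $r\to0$ is then finite,
\begin{equation}\label{nq}
n_q=-\frac{\alpha Q_q}{4\pi^2}\,\M,\qquad
\M=\int_0^\infty ds\,\sqrt s\;[\rho_V(s)-\rho^{PT}(s)]\,.
\end{equation}
Integrals over $\rho^{PT}$ are to be done order by order, and the resulting
series summed with the same prescription as the partonic QED correction.\\

Combining Eqs.~(\ref{contr}), (\ref{allT}) and (\ref{nq}), with $Q_u-Q_d=1$ and
$Q_u+Q_d=1/3$, yields the main result
\begin{equation}\label{main}
\delta G(s)=\frac{\alpha\M}{M_\tau\,s}\left[\,3+x+\frac{(1+x)(1+2x)}{2x}\,(K_1-1)
+\frac{1-x}{3}\,K_3\right].
\end{equation}
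The corrections to it are of relative order $\Lambda_{QCD}/M_\tau$. Although
the operator has dimension three, one power of the hard scale is supplied by
$M_\tau$, and what remains is a pole in $s$. Through order $\alpha_s$ the
functions $K_{1,3}$ contain no logarithms. For $w=1$ the integral in
Eq.~(\ref{cauchy}) is then the residue at $s=0$, which is proportional to
$3+(K_1-1)/2+K_3/3$ and independent of $s_0$. Comparison with
Eq.~(\ref{FESR}) gives
\begin{equation}\label{C2}
C_2=-\frac{10}{3}\,\frac{\alpha\,\M}{M_\tau}
\left[1-\frac{\alpha_s}{5\pi}+O(\alpha_s^2)\right].
\end{equation}
Thus $C_2$ scales as $\alpha\Lambda_{QCD}^3/M_\tau$, in place of the
$\Lambda_{QCD}^2$ suggested in \cite{DOM}. It is specific to tau decay. In
$e^+e^-$ annihilation the corresponding lepton--quark interference is odd under
charge conjugation, and drops out of the total cross section.

The contribution to $R_\tau/N$ is obtained from Eq.~(\ref{cauchy}) with the
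weight $w_\tau$, on the circle $|x|=1$. Set $a=\alpha_s(M_\tau)/\pi$, so that
$\bar a=a-\frac94a^2\ln(-x)$ to this accuracy. The average of $x^n\ln(-x)$ over
the circle is $1/n$ for $n\neq0$, and zero for $n=0$. The polynomials needed
are
\begin{equation}
\frac{(1-x)^2(1+x)(1+2x)}{x}=\frac1x+1-3x-x^2+2x^3
\quad\mbox{and}\quad(1-x)^3 .
\end{equation}
Both average to unity, and when multiplied by $\ln(-x)$ they average to $-23/6$
and $-11/6$, respectively. It follows that
\begin{align}
\delta^{(3)}&=-\frac{2\alpha\M}{M_\tau^3}\left[\left(3-\frac a3-\frac{313}{72}a^2\right)
+\frac13\left(1-a-\frac{185}{24}a^2\right)\right]\nonumber\\
&=-\frac{20}{3}\,\frac{\alpha\M}{M_\tau^3}
\left[1-\frac a5-\frac{83}{40}\,a^2+O(a^3)\right].\label{d3}
\end{align}
In the chiral limit this is the leading power correction to the width, as the
vacuum condensates start at $1/M_\tau^4$.\\

These results can be tested against known multi-loop calculations, since the
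derivation applies equally to muon decay. At tree level and for general charges
Eq.~(\ref{C2}) reads $C_2=-2\alpha(2Q_u-Q_d)\M/M_\tau$, for any number of
colours. For the muon one sets $Q_u=0$, $Q_d=-1$ and
$\rho_V=(1+2m_e^2/s)\sqrt{1-4m_e^2/s}$. The subtracted moment is then a sum of
Euler beta functions,
\begin{equation}
\M=(2m_e)^3\left[B(-\tfrac32,\tfrac32)+\tfrac12B(-\tfrac12,\tfrac32)\right]
=-4\pi m_e^3 .
\end{equation}
The predicted relative correction to the rate is
$2C_2/m_\mu^2=(\alpha/\pi)\,16\pi^2(m_e/m_\mu)^3$. This agrees in sign and
magnitude with the cubic term of the exact one-loop result \cite{NIR,PC}.
A second test concerns the pole at $s=0$. In $b\to c\ell\bar\nu$ the charged
lepton plays the role of $\nu_\tau$, so the effect must sit at
$E_\ell=m_b/2$. The two-loop terms in $(m_c/m_b)^3\ln(m_c/m_b)$ are generated
from the tree-level coefficient by the renormalization group, and must share
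this property. According to Ref.~\cite{PC} their coefficients in the rate and in
the first two moments of $E_\ell/m_b$ are $-1280.9$, $-640.4$ and $-320.2$.
These are in the required ratio $1:\frac12:\frac14$.\\

Like any condensate, $\M$ depends on how the perturbative series is summed. In
the large-$\beta_0$ limit the Borel transform of
$\int_0^{s_0}\sqrt s\,\rho^{PT}ds$ is
\begin{equation}
s_0^{3/2}\,\frac{\sin\pi u}{\pi u}\,\frac{B_D(u)}{3/2-u}\,,\qquad
B_D(u)=\frac{32\,e^{5u/3}}{3(2-u)}\sum_{k\ge2}\frac{(-1)^k\,k}{[k^2-(1-u)^2]^2}\,,
\end{equation}
where $B_D$ is the Borel transform of the Adler function \cite{BB}. At $u=3/2$
the sine does not vanish. Neither does the sum, whose terms alternate and
decrease. Hence $\M$ has an ambiguity of order $\Lambda_{QCD}^3$, and it cannot
be zero in every prescription. Since the width is unambiguous, the partonic
series in $\alpha\alpha_s^n$, whose first two terms are those of
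\cite{BL,CCC}, must have a compensating infrared renormalon at $u=3/2$. This
lies closer to the origin than the $u=2$ singularity of pure QCD.\\

I turn next to a numerical estimate, defining $\M$ by truncating the series near
its smallest term. Neglecting logarithms in the condensate coefficients, one has
$\int\Delta\rho\,ds=0$ and $\int s^2\Delta\rho\,ds=-M_\tau^6\,\delta_V^{(6)}/6$,
where $\delta_V^{(6)}$ is the $d=6$ correction to the vector width. These
relations allow $\sqrt s$ to be replaced by a weight with a double zero at
$s=M_\tau^2$,
\begin{equation}
\sqrt s-\frac34M_\tau-\frac{s^2}{4M_\tau^3}=-\frac{M_\tau}{6}\,W(x),\qquad
W(x)=\frac32\,(3-4\sqrt x+x^2).
\end{equation}
Up to duality violations above $M_\tau^2$, therefore,
\begin{equation}\label{Mnum}
\M=\frac{M_\tau^3}{6}\left[J^{PT}-J-\frac14\,\delta_V^{(6)}\right],\qquad
J=\int_0^1W\rho_V\,dx\,,
\end{equation}
and $J^{PT}$ is the same integral over $\rho^{PT}$.

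The integral $J$ can be bounded from the moments published by ALEPH
\cite{ALEPH}. One has $J=(2R_{\tau,V}/N)\langle f\rangle$, where the average is
over the normalized vector mass distribution and
\begin{equation}
f(x)=\frac{W}{w_\tau}=\frac{3}{4(1+2x)}\left[1+\frac{2}{(1+\sqrt x)^2}\right].
\end{equation}
Table 2 of \cite{ALEPH} implies $\langle x^n\rangle=0.28274$, $0.11363$,
$0.06050$, $0.03796$ for $n=1,\dots,4$. The function $f$ is completely
monotone, so its fifth derivative is negative. Let $P$ be the quartic that
equals $f$ at $x_0$ and is tangent to it at $x_1$ and $x_2$. Then
\begin{equation}
f(x)-P(x)=\frac{f^{(5)}(\xi)}{120}\,(x-x_0)(x-x_1)^2(x-x_2)^2
\end{equation}
for some $\xi>0$. Hence $\langle P\rangle$ is a lower bound on
$\langle f\rangle$ for $x_0=1$, and an upper bound for $x_0=0.02$, which is below
the two-pion threshold. If weights $c_i$ at the three points reproduce the
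measured moments, then $\langle P\rangle=\sum_ic_if(x_i)$. The two solutions are
\begin{center}
\begin{tabular}{lll}
$x_0,\ x_1,\ x_2$ & $c_0,\ c_1,\ c_2$ & $\langle P\rangle$\\ \hline
1,\ 0.1811,\ 0.5741 & 0.0117,\ 0.7541,\ 0.2342 & 0.963\\
0.02,\ 0.2273,\ 0.6981 & 0.0759,\ 0.7730,\ 0.1511 & 0.978
\end{tabular}
\end{center}
I use $R_{\tau,V}=1.782\pm0.009$ \cite{ALEPH}, and $N=2.901\pm0.002$, which
corresponds to $|V_{ud}|=0.97367$ and $S_{EW}=1.0201$. The result is
$J=1.192\pm0.009\pm0.006$, where the first error spans the two bounds and the
second is experimental.

On the perturbative side, with $t=-\ln x$, the five-loop result \cite{BCK} and
the renormalization group give
\begin{align}
\rho^{PT}={}&1+a+(1.640+2.25\,t)\,a^2+(-10.28+11.38\,t+5.063\,t^2)\,a^3\nonumber\\
&+(-106.9-46.24\,t+47.40\,t^2+11.39\,t^3)\,a^4\\
&+(d_5-779.6-1005\,t-117.2\,t^2+162.5\,t^3+25.63\,t^4)\,a^5 .\nonumber
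\end{align}
For the unknown Adler coefficient I take the estimate $d_5=283$ \cite{BJAM};
setting it to zero changes $J^{PT}$ by only 0.003. From
$\int_0^1Wx^{-u}dx=[(1-u)(1-2u/3)(1-u/3)]^{-1}$, the integrals of $W$ against
$t,\dots,t^4$ are $2$, $50/9$, $20$ and $2408/27$. The lattice value
$\Lambda^{(3)}_{\overline{MS}}=343.9\pm8.4$ MeV \cite{ALPHA} corresponds to
$a=0.1018\pm0.0014$. Then
\begin{align}
J^{PT}&=1+a+6.14\,a^2+40.6\,a^3+292\,a^4+2380\,a^5\nonumber\\
&=1+0.102+0.064+0.043+0.031+0.026=1.266\,.
\end{align}
The terms are levelling off, as the renormalon requires, and I take the last one
as the truncation error. The error from $\alpha_s$ is 0.008. For
$\delta_V^{(6)}$ I use 0.028 \cite{ALEPH}, with a 100\% error that is also meant
to cover duality violations. Adding errors in quadrature,
\begin{equation}\label{num}
\M=(0.06\pm0.03)\ {\rm GeV}^3,\qquad
C_2=-(0.8\pm0.4)\times10^{-3}\ {\rm GeV}^2 .
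\end{equation}
The central value is roughly ten times the quark-mass term
$-3(m_u^2+m_d^2)$ of the vector channel.

Unlike Eqs.~(\ref{main}), (\ref{C2}) and (\ref{d3}), these numbers are only
estimates. They do not include the $\Lambda_{QCD}/M_\tau$ corrections, and they
are tied to the stated truncation. Stopping at order $a$, for instance, would
move a large part of the perturbative series into $\M$ and reverse its sign.
The partonic $\alpha\alpha_s^n$ terms with $n\ge2$, which must accompany
Eq.~(\ref{num}) in a complete prediction, are not yet known.\\

The prediction lies well below the sensitivity of any fit. To see this, attribute
to $2C_2/M_\tau^2$ the whole difference between the measured
$R_\tau/N-1=0.198\pm0.004$ \cite{ALEPH} and its standard prediction. The same
perturbative input gives $\delta^{(0)}=0.204\pm0.008$. The conventional
non-perturbative correction ranges from $-0.007$ \cite{ALEPH} to $+0.014$, the
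value used in \cite{CCC}. Taking this range as its uncertainty, one finds
$C_2=-(0.015\pm0.023)$ GeV$^2$. This is consistent with Eq.~(\ref{num}), and
leaves no room for a value near $-0.2$ GeV$^2$. The variation with
$\Lambda_{QCD}$ found in \cite{DOM} is not evidence for such a value. By
Eq.~(\ref{FESR}), a change of the input $\Lambda_{QCD}$ shifts the fitted $C_2$
by $-s_0\,\Delta F_2$, whatever the data.\\

Finally, Eqs.~(\ref{d3}) and (\ref{num}) give
\begin{equation}
\delta^{(3)}=-(5.0\pm2.5)\times10^{-4}.
\end{equation}
This is comparable with the $\alpha\alpha_s$ correction of \cite{CCC},
$-6.7\times10^{-4}$, and cancels about half of the Braaten--Li constant,
$+1.0\times10^{-3}$. It should therefore be included whenever those terms are.
Since $d\delta^{(0)}/d\alpha_s\simeq1.2$, the coupling extracted from the width
is shifted by
\begin{equation}
\Delta\alpha_s(M_\tau)=+(4\pm2)\times10^{-4}.
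\end{equation}
The argument given here does not rule out a $d=2$ term lying outside the OPE
altogether. Within the OPE it shows that the tau sum rules do contain such a
term, and fixes it in terms of the vector spectral function. Its effect on
$\alpha_s(M_\tau)$ is two orders of magnitude smaller than the one contemplated
in \cite{DOM}.

\end{document}
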